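\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\vev}[1]{\langle #1\rangle}
\begin{document}

\title{\bf Light-quark densities and lifetimes of doubly charmed baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-quark matrix elements in the widths of $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$
and $\Omega_{cc}^{+}$ are derived from QCD in the heavy-diquark limit. Each
charm quark polarizes the light-quark sea at the position of the other. This
gives a term, missing from present predictions, which is not suppressed by a
power of $\Lambda_{QCD}/m_c$. We obtain it in closed form. It removes the
factorization-scale dependence of the diquark Darwin term and, for standard
inputs, cancels that term almost entirely. The abelian version of the result
explains published numerical rates for bound muons. The valence matrix
elements, so far taken from quark models, are expressed through those of heavy
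mesons by relations that receive no one-loop correction.
\end{abstract}

\section{Introduction}

The decay rate of a heavy quark depends on the density of light quarks at its
position. In the heavy quark expansion this dependence is carried by four-quark
operators, which describe $W$ exchange and Pauli interference and produce most
of the spread in charmed-hadron lifetimes.

For doubly charmed baryons these effects were estimated by Kiselev, Likhoded
and Onishchenko \cite{KLO} and by Guberina, Meli\'c and \v Stefan\v ci\'c
\cite{GMS}. The latter treated the baryon as a meson built from a $cc$ diquark
and a light quark, fixed its wave function by a phenomenological rule, and
found $\Xi_{cc}^{++}$ to be much the longest lived of the three states.
Dimension-seven operators were added in \cite{CS} and the Darwin operator in
\cite{DGMN}. All three baryons have now been observed, and
$\tau(\Xi_{cc}^{++})=0.256\pm0.027$~ps \cite{LHCb}. The most complete
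calculations are those of Dulibi\'c, Meli\'c and Ni\v sand\v zi\'c \cite{DMN}
and of Cheng and Liu \cite{CL}. The four-quark Wilson coefficients have also
been carried to higher orders \cite{HO}.

The matrix elements are in a less satisfactory state. All these works evaluate
them in a constituent or bag model and keep only the valence quark. However,
the Darwin coefficient depends on a factorization scale, and it is the
non-valence (``eye'') contractions of the four-quark operators that compensate
this dependence \cite{LPR,FMV}. Such contractions have been estimated for
mesons \cite{KLR}. For doubly charmed baryons they were assumed in \cite{DGMN}
to be small by analogy.

In this paper we show that the analogy fails. The second heavy quark induces an
eye contraction which is perturbatively calculable and as large as the Darwin
term. We compute it, thereby completing the width at fourth order in the
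heavy-quark velocity, and test it against the bound-muon rates of \cite{CDK}.
We then use the diquark--antiquark symmetry of Savage and Wise \cite{SW,EFT} to
determine the valence matrix elements, which gives the meson picture of
\cite{GMS} a basis in field theory.

\section{Preasymptotic effects in the field of a heavy diquark}

We write $m=m_c$, $\Gamma_0=G_F^2m^5/192\pi^3$ and
$\vev{X}=\langle H|X|H\rangle/2M_H$, and neglect the masses of the decay
products. The inclusive width is
\begin{equation}\label{eq:hqe}
\Gamma=\Gamma_0\Big[c_3\vev{\bar cc}+c_G\frac{\mu_G^2}{m^2}
+c_\rho(\mu)\frac{\rho_D^3}{m^3}\Big]+\vev{\hat\Gamma_4(\mu)}+\dots ,
\end{equation}
where the chromomagnetic and Darwin parameters $\mu_G^2$ and $\rho_D^3$ are
defined with full QCD fields as in \cite{DGMN}, and $\mu$ is the factorization
scale. The four-quark operators are
\begin{equation}
O_1^q=\bar c\gamma_\mu(1-\gamma_5)q\;\bar q\gamma^\mu(1-\gamma_5)c ,\qquad
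O_2^q=\bar c(1-\gamma_5)q\;\bar q(1+\gamma_5)c ,
\end{equation}
with colour-singlet bilinears, and their colour-rearranged partners
$\tilde O_i^q$. Put $O_-=O_1-O_2$ and $K=G_F^2m^2/6\pi=32\pi^2\Gamma_0/m^3$.
At leading order, with Cabibbo mixing omitted (see e.g.\ \cite{CL}),
\begin{align}\label{eq:four}
\hat\Gamma_4/K={}&6C_1C_2\,O_1^d+3(C_1^2+C_2^2)\,\tilde O_1^d
-(3C_2^2+2C_1C_2)\,O_-^u-C_1^2\,\tilde O_-^u\nonumber\\
&-(3C_1^2+2C_1C_2+n)\,O_-^s-C_2^2\,\tilde O_-^s .
\end{align}
Here $C_1$ multiplies the colour-singlet operator of the weak Hamiltonian and
$n=2$ counts the lepton species. For this operator basis, in the
$\overline{\rm MS}$ scheme with anticommuting $\gamma_5$, the Darwin
coefficient is \cite{LPR,King}
\begin{equation}\label{eq:crho}
c_\rho(\mu)=N\Big(6+8\ln\frac{\mu^2}{m^2}\Big)-\frac{68}{3}C_1C_2 ,\qquad
N=3(C_1^2+C_2^2)+n .
\end{equation}
A single semileptonic channel is obtained by setting $C_1=C_2=0$ and $n=1$. It
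has $c_3=1$ and $c_G=-2$.

For large $m$ the charm quarks form an $S$-wave colour antitriplet of spin one,
with wave function $\phi(r)$. Its size is $r\sim1/mv\ll1/\Lambda$, where
$v\sim\alpha_s(1/r)$ is the quark velocity and $\Lambda$ the hadronic scale.
The potential $V=-2\alpha_s/3r$ contributes $\frac12\vev{\nabla^2V}$ per quark
to $\rho_D^3$, in total
\begin{equation}\label{eq:rho}
\rho_{cc}^3=\frac{8\pi}{3}\,\alpha_s|\phi(0)|^2\sim m^3v^4 .
\end{equation}
This is the dominant part of $\rho_D^3$ \cite{DGMN}. Valence matrix elements
are of order $\Lambda^3$ and cannot cancel the $\mu$ dependence of
$c_\rho\rho_{cc}^3$. There must be a four-quark contribution of order $m^3v^4$,
and we calculate it first.

The Coulomb field of quark 2 induces a colour density
$j^a=\vev{q^\dagger T^aq}$ in each light flavour. This is the Uehling effect
\cite{Ueh}. In $d=4-2\epsilon$ dimensions the one-loop vacuum polarization
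gives
\begin{equation}\label{eq:j}
j^a(\mathbf x)=T_2^a\,\frac{\alpha_s}{6\pi}\int\!\frac{d^3k}{(2\pi)^3}\,
e^{i\mathbf k\cdot(\mathbf x-\mathbf x_2)}
\Big[\ln\frac{k^2}{\mu^2}-\frac53-\frac1\epsilon\Big].
\end{equation}
Transverse gluons are suppressed by $v^2$, and a gluon emitted by quark 1
itself gives a scaleless integral at $\mathbf x_1$. We evaluate (\ref{eq:j}) at
$\mathbf x_1$, average over $|\phi|^2$, use $T_1^aT_2^a=-2/3$, and add the term
with the quarks interchanged:
\begin{equation}\label{eq:J}
J\equiv\sum_{i=1,2}\vev{T_i^aj^a(\mathbf x_i)}
=-\frac{\rho_{cc}^3}{12\pi^2}\Big(\ell-\frac1\epsilon\Big),\qquad
\ell=\ln\frac{\bar k^2}{\mu^2}-\frac53 .
\end{equation}
The mean momentum $\bar k\sim mv$ is defined by the diquark form factor,
\begin{equation}\label{eq:kbar}
|\phi(0)|^2\ln\bar k^2=\int\!\frac{d^3k}{(2\pi)^3}\,\ln k^2
\int\! d^3r\,e^{i\mathbf k\cdot\mathbf r}|\phi(r)|^2 .
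\end{equation}

To first order in a static potential, the light-quark propagator at coincident
points is proportional to $\gamma^0T^a$. The only other structure, an
antisymmetric product of three Dirac matrices, would need three independent
vectors. Taking the trace fixes
$\vev{q_i\bar q_j}=-\frac12\gamma^0T^a_{ij}\,j^a$. This is traceless in colour,
so $\tilde O_{1,2}$ receive nothing. Between static spinors,
\begin{equation}
\gamma_\mu(1-\gamma_5)\gamma^0\gamma^\mu(1-\gamma_5)\to2(2-d),\qquad
(1-\gamma_5)\gamma^0(1+\gamma_5)\to2 ,
\end{equation}
so the bare matrix elements are $\vev{O_1}=(2-2\epsilon)J$ and $\vev{O_2}=-J$.
The poles multiply the Darwin operator. Subtracting them leaves, for each light
flavour,
\begin{equation}\label{eq:sea}
\vev{O_1}_{\rm sea}=-\frac{\rho_{cc}^3}{6\pi^2}(\ell+1),\qquad
\vev{O_2}_{\rm sea}=\frac{\rho_{cc}^3}{12\pi^2}\,\ell ,\qquad
\vev{\tilde O_{1,2}}_{\rm sea}=0 .
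\end{equation}
All three flavours in (\ref{eq:four}) now contribute in every baryon:
\begin{align}\label{eq:gsea}
\vev{\hat\Gamma_4}_{\rm sea}
&=\Gamma_0\frac{\rho_{cc}^3}{m^3}
\Big[8(N+4C_1C_2)\Big(\ell+\frac23\Big)-32C_1C_2(\ell+1)\Big]\nonumber\\
&=\Gamma_0\frac{\rho_{cc}^3}{m^3}
\Big[8N\Big(\ln\frac{\bar k^2}{\mu^2}-1\Big)-\frac{32}{3}C_1C_2\Big].
\end{align}
Adding the diquark Darwin term, we obtain our main result,
\begin{equation}\label{eq:main}
\boxed{\;\Gamma_{cc}=\Gamma_0\,c_{\rm eff}\,\frac{\rho_{cc}^3}{m^3},\qquad
c_{\rm eff}=N\Big(8\ln\frac{\bar k^2}{m^2}-2\Big)-\frac{100}{3}C_1C_2 .\;}
\end{equation}
The factorization scale has dropped out. Since the sea is flavour blind, CKM
unitarity makes (\ref{eq:main}) valid with the Cabibbo-suppressed channels
included.

We can check that (\ref{eq:crho}) and (\ref{eq:sea}) are in the same scheme.
For a final quark with $\bar k\ll m_q\ll m$, the vacuum polarization gives
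$\ell=\ln(m_q^2/\mu^2)$. The semileptonic coefficient
$c_\rho+8(\ell+\frac23)$ then becomes $\frac{34}{3}+8\ln(m_q^2/m^2)$, which is
the known scheme-independent value \cite{FMV}.

Operators of higher dimension do not enter at order $v^4$. By
reparametrization invariance, those containing only powers of the heavy-quark
momentum are absorbed in $\bar cc$ \cite{FMV}. The other two-quark operators of
dimension seven contain either two field strengths, or a magnetic field and two
derivatives. With $g\mathbf E\sim m^2v^3$ and $g\mathbf B\sim m^2v^4$ \cite{BB}
they count as $v^6$ or higher. An extra derivative in a four-quark operator, or
an extra gluon, costs at least one power of $v$ or $\alpha_s$. The corrections
to (\ref{eq:main}) therefore start at order $v^5$, up to logarithms.

For a Coulomb state $\phi\propto e^{-\gamma r}$ one has $\bar k=2e\gamma$ (see
the Appendix). With $\gamma=m\alpha_s/3$ this gives
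\begin{equation}
\frac{\Gamma_{cc}}{\Gamma_0}\;\to\;\frac{8\alpha_s^4}{81}
\Big[N\Big(16\ln\frac{2\alpha_s}{3}+14\Big)-\frac{100}{3}C_1C_2\Big]
\qquad(m\to\infty).
\end{equation}
Thus the relative size of four-quark effects in a doubly heavy hadron falls
only logarithmically with $m$, rather than as $1/m^3$.

We turn to the valence, that is flavour non-singlet, matrix elements. It is
convenient to write the operators as products of densities \cite{dens},
\begin{align}
V_1&=c^\dagger c\;q^\dagger q ,&
A_1&=c^\dagger\boldsymbol\sigma c\cdot q^\dagger\boldsymbol\Sigma q ,\nonumber\\
V_8&=c^\dagger T^ac\;q^\dagger T^aq ,&
A_8&=c^\dagger\boldsymbol\sigma T^ac\cdot q^\dagger\boldsymbol\Sigma T^aq .
\end{align}
For a static charm quark a Fierz transformation gives the parity-even parts
\begin{equation}\label{eq:fierz}
O_1=V_x-A_x ,\quad O_2=-\tfrac12(V_x+A_x),\quad
\tilde O_1=V_1-A_1 ,\quad \tilde O_2=-\tfrac12(V_1+A_1),
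\end{equation}
where $V_x=2V_8+V_1/3$ and $A_x=2A_8+A_1/3$.

As $\Lambda r\to0$ the light fields see a pointlike static antitriplet, and are
in the same state as in a $\bar D$ meson \cite{SW}. By charge conjugation, the
matrix elements in $\bar D$ equal those in $D$. Only the heavy bilinears
distinguish the baryon from the meson. In terms of the spin $\mathbf S$ and the
colour generator $\bar T^a=-(T^a)^T$ of the source, they act as follows:
\begin{equation}\label{eq:bil}
\begin{array}{l|cccc}
 &V_1&V_8&A_1&A_8\\ \hline
\text{antiquark}&-1&\bar T^a&2\mathbf S&-2\mathbf S\,\bar T^a\\
\text{diquark}&2&\bar T^a&2\mathbf S&\mathbf S\,\bar T^a
\end{array}
\end{equation}
The first row follows because charge conjugation transposes the colour matrix
and reverses the sign of the vector current, but not of the axial current. The
second follows because, within the diquark ground state, each $T_i^a$ projects
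onto $\bar T^a/2$ and each $\boldsymbol\sigma_i$ onto $\mathbf S$. By the
Wigner--Eckart theorem the light axial densities are proportional to the light
angular momentum $\mathbf s$. Since $\mathbf S\cdot\mathbf s$ is $-1$ in the
baryon $\mathcal B$ and $-3/4$ in the meson,
\begin{equation}\label{eq:map}
\vev{V_1,\,V_8,\,A_1,\,A_8}_{\mathcal B}
=\vev{-2V_1,\;V_8,\;\tfrac43A_1,\;-\tfrac23A_8}_D .
\end{equation}

Gluons of momentum $1/r$ resolve the diquark and might correct (\ref{eq:map})
at order $\alpha_s(1/r)$. They do not. Put the operator on the static line 1
and set the external light momenta to zero. A one-loop diagram is then
scaleless unless its gluon joins line 2 either to line 1 or to the light quark.
Line 2 has no other vertex, so integrating over the emission time makes the
gluon static. If it ends on line 1, it is the Coulomb potential, which is
already contained in $\phi$. If it ends on the light quark, it changes the
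field at $\mathbf x_1=\mathbf x_2+\mathbf r$ by
\begin{equation}
\delta q=-g^2\,T_2^aT^a\!\int\!\frac{d^3k}{(2\pi)^3}\,
e^{i\mathbf k\cdot\mathbf r}\,\frac{\boldsymbol\alpha\cdot\mathbf k}{k^4}\,q
=-\frac{i\alpha_s}{2}\,T_2^aT^a\,\boldsymbol\alpha\cdot\hat{\mathbf r}\;q ,
\end{equation}
with $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$, and similarly for $\bar q$.
This is finite and odd in $\mathbf r$, so its $S$-wave average vanishes. The
tree-level terms linear in $\mathbf r$ or in the relative velocity vanish for
the same reason. Hence (\ref{eq:map}) holds up to corrections of order
$\alpha_s^2$ and $v^2$, and power corrections such as $\alpha_s\Lambda r$,
$\Lambda^2r^2$ and $\Lambda/m$.

The meson matrix elements are parametrized by bag parameters \cite{NS},
\begin{equation}
\vev{O_i}_D=6wB_i ,\qquad \vev{\tilde O_i}_D=2w(B_i+6\varepsilon_i),
\end{equation}
where $w$ is the static limit of $f_D^2M_D/12$. Equation (\ref{eq:map}) implies
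$\vev{V_x}_{\mathcal B}=\vev{V_x-V_1}_D$ and
$\vev{A_x}_{\mathcal B}=-\frac23\vev{A_x-A_1}_D$. With
$b_i=B_i-3\varepsilon_i$ and $\tilde b_i=B_i+6\varepsilon_i$,
Eq.~(\ref{eq:fierz}) then yields
\begin{align}\label{eq:val}
\vev{O_1}_{\rm val}&=-\tfrac23w\,(10b_2-b_1),&
\vev{O_2}_{\rm val}&=-\tfrac13w\,(5b_1-2b_2),\nonumber\\
\vev{\tilde O_1}_{\rm val}&=\tfrac23w\,(10\tilde b_2-\tilde b_1),&
\vev{\tilde O_2}_{\rm val}&=\tfrac13w\,(5\tilde b_1-2\tilde b_2).
\end{align}
Neither factorization nor a constituent picture has been assumed. For $B_i=1$
and $\varepsilon_i=0$ one recovers the quark-model pattern $(-6,-1,6,1)\,w$ of
\cite{CS,DGMN}. The relation $\vev{\tilde O_i}=-\vev{O_i}$, which is imposed in
those works, is violated by amounts that the meson parameters $\varepsilon_i$
determine.

\section{Semileptonic rates and lifetimes: results and discussion}

Before applying (\ref{eq:main}) to charm we test it on a muon bound to a point
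charge $Z$. This is the semileptonic problem with an abelian field, and
(\ref{eq:sea}) is unchanged when written in terms of the Darwin parameter. With
$a=Z\alpha$, the ground state has
\begin{equation}
\vev{\bar\psi\psi}=\sqrt{1-a^2},\qquad \rho_D^3=2a^4m^3,\qquad
\mu_G^2=-\rho_D^3/m ,\qquad \bar k=2e\,am ,
\end{equation}
the last three at leading order in $a$. The value of $\mu_G^2$ is the Darwin
term in the nonrelativistic reduction of $\bar\psi\sigma G\psi$ \cite{DGMN}.
Equations (\ref{eq:hqe}) and (\ref{eq:main}) give
\begin{align}\label{eq:muon}
\frac{\Gamma}{\Gamma_0}&=\sqrt{1-a^2}+4a^4+2a^4(16\ln2a+14)+O(a^5)\nonumber\\
&=1-\frac{a^2}{2}+a^4\Big(32\ln2a+\frac{255}{8}\Big)+O(a^5).
\end{align}
The $a^2$ term is \"Uberall's \cite{Ub}. The $a^4$ term appears to be new,
although a scalar model has been expanded to this order \cite{CD}.

Czarnecki, Davydov and Kaygorodov \cite{CDK} computed the rate numerically with
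Dirac--Coulomb wave functions. They tabulated its deficit $\Delta$ relative to
\"Uberall's formula, corrected for the electron mass, and attributed it to an
$a^3$ term. Table~1 shows that (\ref{eq:muon}) accounts for it with no free
parameter. The remainder grows by a factor of more than fifty across the table
and scales as $a^5$, as it should. This tests the constant as well as the
logarithm: changing $255/8$ by one unit would shift the last column by $1/a$,
which runs from 34 to 15. The usual prescription, $c_\rho(m)$ with no eye
contraction, gives the wrong sign. The $C_1C_2$ term of (\ref{eq:main}) is not
probed by this test.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$Z$&$10^3\Delta$, Ref.~\cite{CDK}&Eq.~(\ref{eq:muon})&without the sea&
remainder$/a^5$\\ \hline
4&0.045&0.043&$-0.012$&101\\
5&0.099&0.092&$-0.028$&109\\
6&0.188&0.169&$-0.058$&116\\
7&0.322&0.280&$-0.108$&121\\
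8&0.506&0.428&$-0.184$&115\\
9&0.757&0.615&$-0.295$&116\\ \hline
\end{tabular}
\caption{Deficit in the bound-muon decay rate. The remainder is the published
value minus the prediction (\ref{eq:muon}). Rounding of the published values
makes the first two entries of the last column uncertain by 24 and 8.}
\end{table}

For charm we take $m=1.48$~GeV, $C_1=1.18$ and $C_2=-0.37$ from \cite{King},
and $\alpha_s=0.35$ and $|\phi(0)|^2=0.02$~GeV$^3$ from \cite{DGMN}. Then
$N=6.59$ and $\Gamma_0\rho_{cc}^3/m^3=4.46\times10^{-3}$~ps$^{-1}$. The Darwin
coefficient alone is $c_\rho(m)=49$, but it ranges from 8 to 81 as $\mu$ goes
from 1 to 2~GeV. It is replaced by
\begin{equation}
c_{\rm eff}=1.4+52.7\,\ln(\bar k^2/m^2).
\end{equation}
The physical diquark is not Coulombic, so we describe it by a Coulomb plus
linear potential whose slope reproduces $|\phi(0)|^2$. For this potential we
prove two-sided bounds on $\bar k$ in the Appendix. They evaluate to
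\begin{equation}\label{eq:bounds}
1.39~{\rm GeV}<\bar k<1.52~{\rm GeV}.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
&Darwin term only, $\mu=m$&Eq.~(\ref{eq:main})\\ \hline
Coefficient, all channels&49&$-5$ to $4$\\
Coefficient, one lepton species&6&$-2.9$ to $-1.6$\\ \hline
$\Gamma_{cc}$ in ps$^{-1}$&0.22&$-0.02$ to $0.02$\\
$\Gamma_{cc}^{SL}$ in ps$^{-1}$&0.027&$-0.013$ to $-0.007$\\ \hline
\end{tabular}
\caption{Dimension-six diquark contribution, common to the three baryons. The
ranges reflect the bounds on $\bar k$ at fixed input parameters.}
\end{table}

Table~2 shows that the sea cancels the Darwin term in the total width and
reverses its sign in the semileptonic width. A prediction that contains the
diquark Darwin term at $\mu\simeq m$, but only valence four-quark matrix
elements, must be shifted by
\begin{equation}\label{eq:shift}
\delta\Gamma\simeq-0.22~{\rm ps}^{-1},\qquad
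\delta\Gamma_{SL}\simeq-0.037~{\rm ps}^{-1}.
\end{equation}
For other inputs, a 15\% change in $\bar k$ moves these numbers by 0.07 and
0.010~ps$^{-1}$. The semileptonic shift is 12\% of $2\Gamma_{SL}(D^0)$. With
the measured lifetime, it lowers $BR_{SL}(\Xi_{cc}^{++})$ by 0.9 percentage
points.

The pole-scheme lifetimes of \cite{DGMN} are 0.32, 0.06 and 0.16~ps for
$\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$. The shift raises them by
8\%, 1\% and 4\%. The resulting $\tau(\Xi_{cc}^{++})\simeq0.34$~ps is further
from the measurement, which it exceeds by about one theoretical standard
deviation. The term (\ref{eq:gsea}) must likewise be added to the update
\cite{DMN}. In \cite{CL}, by contrast, $\rho_D^3$ is built from the light
valence quark alone, so the whole of $\Gamma_{cc}$ is absent. Table~2 shows
that this omission happens to be harmless at order $v^4$.

Width differences are unaffected by $\Gamma_{cc}$ and follow from
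(\ref{eq:val}). Static sum rules put the bag parameters close to vacuum
saturation at $\mu=1.5$~GeV \cite{KLR,SR}. We represent them by
$B_i=1\pm0.02$ and $\varepsilon_i=0\pm0.03$, with independent errors. The
leading-order valence contributions to the widths are then
\begin{equation}\label{eq:valnum}
\frac{\vev{\hat\Gamma_4}_{\rm val}}{Kw}=
-9.3\pm1.6\ \ (\Xi_{cc}^{++}),\qquad 43\pm4\ \ (\Xi_{cc}^{+}),\qquad
26\pm4\ \ (\Omega_{cc}^{+}).
\end{equation}
Each lepton species contributes $5.0\pm0.7$ to the last number. In the
heavy-diquark and flavour-symmetric limit, the ordering
\begin{equation}
\tau(\Xi_{cc}^{+})<\tau(\Omega_{cc}^{+})<\tau(\Xi_{cc}^{++})
\end{equation}
of \cite{CS,DGMN,CL} therefore follows from meson matrix elements alone, as
does the enhancement of $\Gamma_{SL}(\Omega_{cc}^+)$ found in \cite{GMS}.

These numbers do not include higher orders, which are not small for charm. The
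remainder in Table~1 corresponds to a shift of about $-58a$ in the semileptonic
coefficient. At $a=2\alpha_s/3$ this would be $-13$, which has the same sign as
the shift of $-8$ found here and is larger. The corresponding QCD term involves
recoil and different colour factors, and we have not calculated it. The near
cancellation in Table~2 is thus a statement about order $v^4$. Similarly,
(\ref{eq:valnum}) omits power corrections, among them the dimension-seven
operators and the difference between the static and physical decay constants.
We do not claim to have reduced the overall error on the absolute charm
lifetimes, which remains about 30\%.

Finally, the derivation of (\ref{eq:main}) did not use a light valence quark.
Four-quark effects are therefore present in $\Omega_{ccc}^{++}$, where they
were taken to be absent in \cite{GMS}. Each of its three pairs is a colour
antitriplet and contributes (\ref{eq:main}), with $|\phi|^2$ replaced by the
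distribution of the pair separation. The same $c_{\rm eff}$ multiplies the
heavy--heavy Darwin parameter for charm decay in $\Xi_{bc}$, $\Omega_{bc}$ and
$B_c$, although the expansion in $\bar k/m_c$ is less reliable there.

\section{Conclusions}

In the heavy-diquark limit, the leading four-quark matrix elements of a doubly
charmed baryon need no model of its light constituent. The flavour-blind part
is the sea that one charm quark induces at the other. It combines with the
Darwin term into the scale-independent coefficient (\ref{eq:main}), and it is
required in any calculation that keeps that term. The flavour-dependent part is
given by meson matrix elements through (\ref{eq:val}), with no one-loop
matching correction.

The clearest place to look for the new term is the semileptonic width of
$\Xi_{cc}^{++}$, which has no valence four-quark contribution. On the theory
side, the next step is the term of order $\alpha_s^2|\phi(0)|^2$. Lattice
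determinations of the meson bag parameters have now appeared \cite{lat}. When
taken to the static limit, they will fix the baryon matrix elements as well.

\appendix
\section{Appendix: Bounds on the mean momentum}

By (\ref{eq:kbar}), $\bar k$ depends only on the shape
$S(r)=|\phi(r)/\phi(0)|^2$. For $S=e^{-\lambda r}$ the form factor is
$(1+k^2/\lambda^2)^{-2}$. The integrals of $x^2/(1+x^2)^2$ and of
$x^2\ln x^2/(1+x^2)^2$ over $x>0$ are $\pi/4$ and $\pi/2$, so
$\bar k=e\lambda$. Away from the origin the Fourier transform of $\ln k^2$ is
$-1/2\pi r^3$. Any two shapes are therefore related by
\begin{equation}\label{eq:comp}
\ln\frac{\bar k}{\bar k_0}=-\int_0^\infty\frac{dr}{r}\,\big[S(r)-S_0(r)\big].
\end{equation}

We use a Wronskian comparison of the kind described in \cite{GMbook}. The
ground state is positive and obeys $\nabla^2\phi=U\phi$. Here
$U=m(V-E)$ is the sum of $-2\kappa/r$ and a linear function of $r$, with
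$\kappa=m\alpha_s/3$. Consider
\begin{equation}
\chi_A=\phi(0)\,e^{-\kappa r-\beta^2r^2/2},\qquad
\chi_B=\phi(0)\,(1+\eta r)\,e^{-(\kappa+\eta)r},
\end{equation}
with $\beta,\eta>0$ chosen so that both are normalized. They solve the same
equation with
\begin{align}
U_A&=-\frac{2\kappa}{r}+(\kappa+\beta^2r)^2-3\beta^2,\nonumber\\
U_B&=-\frac{2\kappa}{r}+(\kappa+\eta)^2-\frac{2\eta(\kappa+2\eta)}{1+\eta r}.
\end{align}
Thus $U-U_A$ is strictly concave and $U-U_B$ is strictly convex. Each has at
most two zeros.

Let $f=\phi/\chi_A$ and $W=r^2\chi_A^2f'$. Then $f(0)=1$, $W$ vanishes at zero
and at infinity, and $W'=r^2\phi\chi_A(U-U_A)$. Since the norms are equal,
$f-1$ changes sign at some $r_0>0$. By Rolle's theorem $W$ has a positive zero
and $W'$ has two. A second positive zero of $f-1$ would give $W'$ three, so
$r_0$ is unique. A concave function with two zeros is negative before the
first, so $f$ initially decreases. Hence $S<S_A$ for $r<r_0$ and $S>S_A$ for
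$r>r_0$. Using $\int r^2(S-S_A)\,dr=0$ in (\ref{eq:comp}),
\begin{equation}
\ln\frac{\bar k}{\bar k_A}
=-\int_0^\infty dr\,(S-S_A)\Big(\frac1r-\frac{r^2}{r_0^3}\Big)>0 .
\end{equation}
For $\chi_B$, convexity reverses every sign. Therefore
$\bar k_A<\bar k<\bar k_B$.

Comparing each shape with an exponential in (\ref{eq:comp}) gives
\begin{align}
\bar k_A&=\beta\exp\Big[1-\frac{\gamma_E}{2}
+\int_0^\infty\frac{dt}{t}\,\big(1-e^{-2\kappa t/\beta}\big)e^{-t^2}\Big],
\nonumber\\
\bar k_B&=\lambda\,e^{1-2y-y^2},\qquad\lambda=2(\kappa+\eta),\quad
y=\eta/\lambda .
\end{align}
Our inputs correspond to $\kappa=0.173$~GeV and
$\int r^2S\,dr=3.98$~GeV$^{-3}$, which fix $\beta=0.341$~GeV and
$\eta=0.502$~GeV. The integral in $\bar k_A$ is then 0.701, and $y=0.372$. This
gives $\bar k_A=1.399$~GeV and $\bar k_B=1.518$~GeV, and hence
(\ref{eq:bounds}).

\end{document}
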